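\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obstruction}[theorem]{Obstruction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Order and growth of the four-genus]{Order in the concordance group and linear growth of the four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Concordance, stable four-genus, Casson--Gordon signatures.}

\begin{abstract}
Jabuka and Naik showed that fourteen small knots have concordance order at least six, and these orders are now known to be infinite. We prove that every locally flat surface in the 4-ball, orientable or not, bounded by the sum of $n$ copies of one of these knots has first Betti number at least $n/16$. A linear bound also holds for all integer combinations of the fourteen knots. The bound $n/16$ holds as well for every chiral 2-bridge knot of square-free determinant. Thus a 2-bridge knot of square-free determinant either has order two or has stable topological four-genus at least $1/32$.
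\end{abstract}
\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, let $\gamma(K)$ be the least first Betti number of a compact, connected, locally flat surface in $B^4$ with boundary $K$. The surface need not be orientable. Let $g_4(K)$ be the least genus of an orientable such surface. Then $\gamma(K)\le 2g_4(K)$, and both numbers vanish exactly when $K$ is topologically slice. We write $nK$ for the connected sum of $n$ copies of $K$, and $-K$ for the reversed mirror image. To say that $K$ has infinite order in the topological concordance group is to say that $\gamma(nK)\ge 1$ for all $n\geq 1$. This paper is about how fast $\gamma(nK)$ grows. All of our lower bounds apply in particular to smooth surfaces.

Jabuka and Naik \cite{JN} used Heegaard Floer correction terms to prove that the knots in Table \ref{knots} have smooth concordance order at least 6.

\begin{table}[ht]
\caption{The fourteen knots, and the prime $p$ used for each.}\label{knots}
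\begin{tabular}{|c|c|c||c|c|c|}\hline
Knot & Determinant & $p$ & Knot & Determinant & $p$\\ \hline\hline
$8_{13}$ & 29 & 29 & $10_{28}$ & 53 & 53\\ \hline
$9_{14}$ & 37 & 37 & $10_{34}$ & 37 & 37\\ \hline
$9_{19}$ & 41 & 41 & $10_{58}$ & 65 & 13\\ \hline
$9_{33}$ & 61 & 61 & $10_{60}$ & 85 & 17\\ \hline
$9_{44}$ & 17 & 17 & $10_{102}$ & 73 & 73\\ \hline
$10_{13}$ & 53 & 53 & $10_{119}$ & 101 & 101\\ \hline
$10_{26}$ & 61 & 61 & $10_{135}$ & 37 & 37\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
For every knot $K$ in Table \ref{knots} and every $n\ge1$,
\begin{equation}\label{bounds}
\gamma(nK)\ge \frac n{16}\qquad\text{and hence}\qquad g_4(nK)\ge\frac n{32}.
\end{equation}
Moreover, if $K_1,\dots,K_{14}$ are the knots in the table, there is an $\varepsilon>0$ such that
\[
\gamma(n_1K_1\,\#\cdots\#\,n_{14}K_{14})\ \ge\ \varepsilon\,(|n_1|+\dots+|n_{14}|)
\]
for all integers $n_1,\dots,n_{14}$.
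\end{theorem}

Seven of these knots are 2-bridge knots, and for them the theorem is a case of a general result. Let $K(D,q)$, with $D>1$ odd, be the 2-bridge knot whose double branched cover is $L(D,q)$. It is amphicheiral if and only if $q^2\equiv-1 \pmod D$. For a prime $p$ we write $p\,\|\,D$ if $p$ divides $D$ and $p^2$ does not.

\begin{theorem}\label{twobridge}
\begin{enumerate}
\item[(a)] If there is a prime $p\,\|\,D$ with $q^2\not\equiv-1\pmod p$, then \eqref{bounds} holds for $K=K(D,q)$.
\item[(b)] A 2-bridge knot of square-free determinant either is amphicheiral and of order two, or satisfies \eqref{bounds}.
\item[(c)] Let $K_1,\dots,K_r$ be chiral 2-bridge knots with prime determinants, distinct up to mirror image. Then there is an $\varepsilon>0$ with $\gamma(\#_i\, n_iK_i)\ge\varepsilon\sum_i|n_i|$ for all integers $n_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Livingston \cite{Liv} introduced the stable four-genus $\lim_n g_4(nK)/n$. It is a seminorm on the concordance group tensored with $\qq$, and he asked whether it vanishes only on torsion. Part (b) answers this for 2-bridge knots of square-free determinant, and shows that for such knots it takes no value in $(0,1/32)$. By Theorem \ref{main} and part (c), it is a norm on the span of the fourteen knots and on the span of all 2-bridge knots of prime determinant.
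\end{remark}

Here is what was known. The fourteen knots have infinite smooth order, by work of Grigsby, Ruberman and Strle \cite{GRS} for the 2-bridge knots and of A.~Levine \cite{Lev} for the others. Lisca \cite{Lis} found the smooth order of every 2-bridge knot. Collins \cite{Col} used twisted Alexander polynomials to find the topological orders of nearly all prime knots through twelve crossings, including these. None of these results excludes the possibility that $g_4(nK)=1$ for all $n$. The Tristram--Levine signatures and the invariants $\tau$ and $s$ give linear genus bounds when they are nonzero, but they vanish on the fourteen knots \cite{JN}.

The closest precedents for our bounds use Gilmer's genus inequality \cite{Gil2} for the Casson--Gordon knot invariants. From it Livingston \cite{Liv} obtained knots of finite algebraic order with positive stable genus, and Iltgen \cite{Ilt} obtained a general lower bound, which he applied to twist knots. These results concern orientable surfaces. Gilmer and Livingston \cite{GL} used Casson--Gordon invariants to bound the Betti numbers of nonorientable ribbon surfaces.

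We work directly with the Casson--Gordon signatures of the double branched cover. The usual difficulty is that a 4-manifold with small Betti numbers can have large twisted homology. We overcome it by choosing how a character is extended over the 4-manifold. The existence of a good extension (Lemma \ref{extension}) is proved by adapting the determinant argument from the classical proof of Furtw\"angler's principal ideal theorem \cite[Chapter XIII]{AT}. We then put the space of extendable characters in echelon form, as Livingston and Naik \cite{LN} did for metabolizers, and show that a surface of small Betti number forces many summands to cancel in pairs.

\begin{remark}
We do not obtain the dichotomy of part (b) for all 2-bridge knots, since our argument uses only primes that divide the determinant once. Further ideas are needed in general: Miller \cite{Mil} found non-slice 2-bridge knots for which the prime-power Casson--Gordon signature obstructions of the double cover vanish. We do not claim that the constant $1/16$ is sharp.
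\end{remark}

Section \ref{signatures} reviews the signature invariants and proves the basic inequality. Section \ref{obstr} derives the genus obstruction. Section \ref{calc} calculates the signatures that we need, and Section \ref{apply} proves the two theorems. All calculations can be checked by hand.

\section{Casson--Gordon signatures}\label{signatures}

\subsection{The invariants}
Manifolds are compact, oriented and topological. A \emph{character} of a space is a homomorphism $\chi$ from its first homology to $\cc^*$ with finite image. It defines a local coefficient system $\cc_\chi$.

Casson and Gordon \cite{CG1,CG2} associate a rational number $\sigma(Y,\chi)$ to a character of a closed 3-manifold. If $Y=\partial X$ and $\chi$ extends to a character of $X$, then for any extension
\begin{equation}\label{defsigma}
\sigma(Y,\chi)=\sign_\chi(X)-\sign(X),
\end{equation}
where $\sign_\chi(X)$ is the signature of the intersection form on $H_2(X;\cc_\chi)$. This is valid for topological $X$. Indeed, on closed manifolds the right side is a bordism invariant over $B\zz_m$, and it vanishes because the reduced bordism group is finite. We have $\sigma(Y,1)=0$, $\sigma(Y,\chi^{-1})=\sigma(Y,\chi)$ and $\sigma(-Y,\chi)=-\sigma(Y,\chi)$, and $\sigma$ is additive under connected sum; see \cite{Gil1}.

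From now on $Y$ is a rational homology sphere. Put
\[
\nu(Y,\chi)=\dim H_1(Y,\mathrm{pt};\cc_\chi).
\]
This is $0$ if $\chi$ is trivial, and $1+\dim H_1(Y;\cc_\chi)$ otherwise. It is also additive under connected sum. Viewing characters as elements of $H^1(Y;\qq/\zz)$, we have the nonsingular linking form $\lambda(\chi,\chi')=\langle\chi\cup\beta\chi',[Y]\rangle$, where $\beta$ is the Bockstein map.

Suppose that $X$ is connected, that $\partial X=Y$, and that $\chi$ is a character of $X$ which is nontrivial on $Y$. Put $h_i=\dim H_i(X;\cc_\chi)$. With coefficients in $\cc_\chi$ there is an exact sequence
\[
0\to H_3(X)\to H_3(X,Y)\to H_2(Y)\to H_2(X)\to H_2(X,Y).
\]
By duality its first four groups have dimensions $h_3$, $h_1$, $\nu(Y,\chi)-1$ and $h_2$. The Euler characteristic of $X$ is $e(X)=h_2-h_1-h_3$. So the twisted intersection form has rank
\begin{equation}\label{rank}
r_\chi(X)=e(X)+2h_1+1-\nu(Y,\chi).
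\end{equation}

\begin{lemma}\label{parity}
If $\chi$ has odd prime order $p$ and $\lambda(\chi,\chi)=0$, then $\sigma(Y,\chi)$ is an integer congruent to $\nu(Y,\chi)$ modulo $2$.
\end{lemma}

\begin{proof}
The class of $(Y,\chi)$ in $\Omega_3(B\zz_p)\cong H_3(B\zz_p)\cong\zz_p$ is detected by $\lambda(\chi,\chi)$. So $(Y,\chi)$ bounds some connected $(X,\chi)$. The ordinary intersection form of $X$ is nondegenerate, of rank $e(X)-1+2b_1(X)$. Signature and rank have the same parity, so the claim follows from \eqref{defsigma} and \eqref{rank}.
\end{proof}

\subsection{Choosing an extension}

\begin{lemma}\label{extension}
Let $X$ be a connected manifold with $H_1(X;\zz)$ finite, and let $A\subset X$ be nonempty and path connected. Let $\chi$ be a character of $X$ whose order is a power of a prime $p$. Then there is a character $\chi'$ of $X$, of $p$-power order, which agrees with $\chi$ on $A$ and satisfies $H_1(X,A;\cc_{\chi'})=0$.
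\end{lemma}

\begin{proof}
Let $R$ be the localization of $\zz$ at $p$ and let $H=H_1(X;R)$, a finite $p$-group. Let $H_A\subset H$ be the image of $H_1(A;R)$, and put $Q=H/H_A$. The group ring $R[H]$ is local. Consider the finitely generated module $T=H_1(X,A;R[H])$. The pair $(X,A)$ has no homology in degree zero, so
\[
T\otimes_{R[H]}N=H_1(X,A;N)
\]
for every $R[H]$-module $N$. In particular $T/\mathfrak aT=Q$, where $\mathfrak a$ is the augmentation ideal. If $Q$ is trivial, then $T=0$ by Nakayama's lemma and we take $\chi'=\chi$.

Otherwise write $Q$ as a direct sum of cyclic groups, with generators $g_1,\dots,g_k$ of orders $o_1,\dots,o_k$. Loops based in $A$ that represent the $g_i$ give elements $y_i\in T$, and these generate $T$ by Nakayama's lemma. The boundary map $T\to H_0(A;R[H])=R[Q]$ sends $y_i$ to $g_i-1$. Since $o_iy_i\in\mathfrak aT$, there are relations
\[
\sum_j c_{ij}y_j=0\qquad(i=1,\dots,k),
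\]
where the matrix $(c_{ij})$ over $R[H]$ has augmentation $\mathrm{diag}(o_1,\dots,o_k)$.

The determinant $\delta=\det(c_{ij})$ annihilates $T$. Its image in $R[Q]$ therefore annihilates every $g_i-1$, and so is a multiple of $\sum_{g\in Q}g$. The augmentation of $\delta$ is $|Q|$, so this image is exactly $\sum_{g\in Q}g$. It follows that the part $\delta_0$ of $\delta$ supported on $H_A$ has augmentation $1$.

Averaging over the homomorphisms $\psi\colon Q\to\cc^*$ gives
\[
\frac1{|Q|}\sum_\psi(\chi\psi)(\delta)=\chi(\delta_0).
\]
The values of $\chi$ on $H$ are $p$-power roots of unity. Hence the right side is congruent to $1$ modulo the prime above $p$, and is nonzero. So $\chi'(\delta)\ne0$ for some $\chi'=\chi\psi$, and then $T\otimes\cc_{\chi'}=0$.
\end{proof}

\subsection{An inequality for connected sums}

\begin{proposition}\label{ineq}
Let $X$ be a connected 4-manifold with $H_1(X;\zz)$ finite, whose boundary is a connected sum $Y=Y'\#Y''$ of rational homology spheres. Let $\chi$ be a character of $X$ of $p$-power order which is nontrivial on $Y'$. Then there is a character $\chi'$ of $X$ of $p$-power order, equal to $\chi$ on $Y'$, such that
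\[
|\sigma(Y,\chi')+\sign(X)|\ \le\ b_2(X)+\nu(Y',\chi')-\nu(Y'',\chi').
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{extension} with $A$ the punctured copy of $Y'$ in $Y$. Then $H_1(A;\cc_{\chi'})$ maps onto $H_1(X;\cc_{\chi'})$, so $h_1\le\nu(Y',\chi')-1$. Since $e(X)=1+b_2(X)$, formula \eqref{rank} bounds $r_{\chi'}(X)$ by the right side of the stated inequality. The left side is $|\sign_{\chi'}(X)|$.
\end{proof}

\section{The genus obstruction}\label{obstr}

Let $Y_K$ be the double branched cover of a knot $K$. If $p\,\|\det K$, the characters of $Y_K$ of $p$-power order form a cyclic group $G_p(K)$ of order $p$. Its nontrivial elements are Galois conjugate, so $\nu$ takes one value $\nu_p(K)\ge1$ on all of them.

Call two such knots $K$ and $K'$ \emph{$p$-opposite} if there is an isomorphism $\phi\colon G_p(K)\to G_p(K')$ which changes the sign of the linking form and satisfies
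\[
\sigma(Y_{K'},\phi(\chi))=-\sigma(Y_K,\chi)\qquad\text{for all }\chi\in G_p(K).
\]
For example, $K$ and $-K$ are $p$-opposite.

\begin{obstruction}\label{obstruction}
Let $p$ be an odd prime. Let $K_1,\dots,K_n$ be knots with $p\,\|\det K_i$ and with the same value of $\nu_p$. Suppose that $K_i$ and $K_j$ are not $p$-opposite for any $i\ne j$. Let $K_0$ be a knot with $p\nmid\det K_0$. Then
\[
n\ \le\ C\,\gamma(K_0\#K_1\#\cdots\#K_n),
\]
where $C$ depends only on the set of knot types among $K_1,\dots,K_n$. If $K_1=\dots=K_n$, one can take $C=16$.
\end{obstruction}

\begin{proof}
Let the connected sum bound a connected locally flat surface with first Betti number $b$, and let $X$ be the double cover of $B^4$ branched along it. Then $X$ is oriented, $H_1(X;\zz)$ is finite and $b_2(X)=b$; see \cite{GL}. Its boundary $Y$ is the connected sum of the $Y_{K_i}$.

Choose generators of the groups $G_p(K_i)$, using the same generator for equal knots. This identifies the characters of $Y$ of $p$-power order with vectors $x\in\ff_p^n$. The linking form becomes $\sum u_ix_iy_i$ with all $u_i\ne0$, and $\sigma(Y,x)=\sum\sigma_i(x_i)$, where $\sigma_i$ is the signature function of $Y_{K_i}$.

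\smallskip
\emph{Step 1: the characters that extend.} Let $M\subset\ff_p^n$ consist of the characters that extend over $X$, and let $d=\dim M$. An extension can always be taken of $p$-power order. The form $\lambda$ vanishes on $M$, because $[Y]$ is zero in $H_3(X)$.

The space $M$ is the annihilator of the $p$-part of $\ker(H_1(Y)\to H_1(X))$, so this $p$-part has dimension $n-d$. By duality it is isomorphic to the $p$-part of the image of $H^2(X)\to H^2(Y)$. Now $H^2(X)$ is the sum of $\zz^b$ and its torsion subgroup, and the Bockstein map identifies the latter with the characters of $X$. Hence $n-d\le b+d$, that is,
\begin{equation}\label{dim}
n\le b+2d.
\end{equation}
If $d=0$ we are done, so assume $d>0$.

Choose a set $I$ of $d$ coordinates such that $M$ projects isomorphically onto $\ff_p^I$, and let $J$ be its complement. Then $M$ is given by linear equations $x_j=\ell_j(x_I)$, $j\in J$. For nonzero $x\in M$, apply Proposition \ref{ineq} with $Y'=\#_{i\in I}Y_{K_i}$. The restriction of $\chi'$ to $Y$ lies in $M$ and agrees with $x$ on $I$, so it equals $x$. Writing $\wt$ for the number of nonzero coordinates, we obtain
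\[
|\sigma(Y,x)+\sign(X)|\le b+\nu_p\cdot\big(\wt(x_I)-\wt(x_J)\big).
\]
Since $\nu_p\ge1$ and $|\sign(X)|\le b$, every $x\in M$ satisfies
\begin{gather}
\wt(x_J)-\wt(x_I)\le b,\label{weight}\\
|\sigma(Y,x)|\le 2b\quad\text{if }\wt(x_J)=\wt(x_I).\label{sig}
\end{gather}

\smallskip
\emph{Step 2: pairing the coordinates.} Call $j\in J$ a \emph{partner} of $i\in I$ if $\ell_j=c_jx_i$ with $c_j\ne0$. Call $j$ \emph{mixed} if $\ell_j$ involves at least two variables. Put $w_i=u_i+\sum u_jc_j^2$, the sum being over the partners of $i$. We divide $I$ into three sets:
\begin{itemize}
\item $I_1$, where $w_i=0$ and $i$ has exactly one partner;
\item $I_2$, where $w_i=0$ and $i$ has at least two partners;
\item $I_3$, where $w_i\ne0$.
\end{itemize}
These exhaust $I$, because $u_i\neq0$. Let $d_1,d_2,d_3$ be their sizes. Let $m_1$ be the number of mixed $j$ for which $\ell_j$ involves a variable from $I_1\cup I_2$, and let $m_2$ be the number of other mixed $j$.

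The vanishing of $\lambda$ on $M$ is the identity of quadratic forms
\[
\sum_{i\in I}w_ix_i^2=-\sum_{j\text{ mixed}}u_j\,\ell_j(x_I)^2 .
\]
Comparing ranks gives
\begin{equation}\label{d3}
d_3\le m_1+m_2.
\end{equation}

We now average \eqref{weight} in two ways. Put $\theta=1-1/p$ and $B=b/\theta$. A nonzero linear form in independent uniform variables is nonzero with probability $\theta$.

First take the $x_i$ independent and uniform on $I_1\cup I_2$, and zero on $I_3$. The mean of $\wt(x_I)$ is $\theta(d_1+d_2)$, and that of $\wt(x_J)$ is at least $\theta(d_1+2d_2+m_1)$. So
\begin{equation}\label{av1}
d_2+m_1\le B.
\end{equation}

Next keep these choices on $I_1\cup I_2$. Independently for each $i\in I_3$, toss a fair coin to decide whether $x_i$ is set to zero or chosen uniformly. The mean of $\wt(x_I)$ becomes $\theta(d_1+d_2+d_3/2)$. Each of the $m_2$ remaining mixed forms is nonzero with probability at least $3\theta/4$. So $d_2+m_1+3m_2/4-d_3/2\le B$, and \eqref{d3} gives
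\begin{equation}\label{av2}
4d_2+2m_1+m_2\le4B.
\end{equation}

\smallskip
\emph{Step 3: the signatures of the pairs.} For $i\in I_1$ with partner $j$, put
\[
f_i(t)=\sigma_i(t)+\sigma_j(c_jt),\qquad t\in\ff_p.
\]
We have $u_i+u_jc_j^2=0$. So $f_i$ takes even integer values by Lemma \ref{parity}. It is not identically zero, because $K_i$ and $K_j$ are not $p$-opposite.

Consider those $x\in M$ which vanish on $I_2\cup I_3$ and on all mixed coordinates. They satisfy $\wt(x_J)=\wt(x_I)$, so by \eqref{sig}
\begin{equation}\label{pairs}
\Big|\sum_{i\in I_1}f_i(x_i)\Big|\le2b.
\end{equation}
Their projections form a subspace of $\ff_p^{I_1}$ of codimension at most $m_1$. Thus there is a set of at least $d_1-m_1$ coordinates in $I_1$ whose values can be prescribed freely.

Suppose first that all the $K_i$ are equal. Then $c_j^2=-1$ for every partner $j$ of an element of $I_1$. If $p=3$ this is impossible, so $d_1=0$. In that case $d\le4B=6b$ by \eqref{d3} and \eqref{av2}, and $n\le13b$.

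If $p\ge5$, we claim that $d_1\le b+2m_1$. We may assume $d_1>2m_1$. The $f_i$ are all the same function $f$, since $\sigma_j$ is even. Prescribe each free coordinate to be one fixed $t$ at which $|f|$ is largest. Then \eqref{pairs} gives $(d_1-2m_1)|f(t)|\le2b$, and $|f(t)|\ge2$ proves the claim. By \eqref{d3}, \eqref{av1} and \eqref{av2},
\[
d\le b+d_2+3m_1+m_2\le b+5B\le\tfrac{29}4\,b.
\]
Now \eqref{dim} gives $n\le\frac{31}2b\le16b$.

In general, let $E\ge1$ be an upper bound for all the numbers $2|\sigma_i(t)|$. For each free coordinate choose a value with $|f_i|\ge2$. At least half of the resulting numbers $f_i$ have the same sign. Keep those choices and set the other free coordinates to zero. Then \eqref{pairs} gives $d_1-m_1-Em_1\le2b$. Hence
\[
d\le2b+d_2+(E+2)m_1+m_2\le2b+(E+4)B.
\]
Since $B\le3b/2$, we get $n\le(3E+17)b$.
\end{proof}

\section{Calculating the signatures}\label{calc}

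\subsection{2-bridge knots}
Casson and Gordon \cite{CG1} express the signatures of a lens space through a weighted count of the lattice points in a right triangle. Written out, their formula says that for a suitable generator $\chi$ of the character group, and for $0<r<D$,
\begin{equation}\label{lens}
\sigma(L(D,q),\chi^r)=2r-1-\frac{2qr^2}D+2\Big\lfloor\frac{qr}D\Big\rfloor+4\sum_{k=1}^{r-1}\Big\lfloor\frac{qk}D\Big\rfloor .
\end{equation}
The overall sign depends on an orientation convention and will not matter. Since the fundamental group is finite, $\nu=1$ for every nontrivial character.

To decide when two 2-bridge knots can be $p$-opposite, it is enough to read \eqref{lens} modulo $4$. Write $\langle x\rangle$ for the least nonnegative residue of $x$ modulo $p$.

\begin{lemma}\label{beatty}
Let $p$ be an odd prime and let $z_0,\dots,z_3$ be nonzero residues modulo $p$. Suppose that $\sum_i\langle kz_i\rangle$ is odd for all $k=1,\dots,p-1$. Then, after reordering, $z_0=z_1$ and $z_2=-z_3$.
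\end{lemma}

\begin{proof}
It suffices to show that the $z_i$ fall into two pairs, each equal up to sign. Indeed, an equal pair contributes an even number to the sum, and an opposite pair contributes $p$.

Scale so that $z_0=1$. Changing the sign of a $z_i$ changes the parity of the sum for every $k$. So we may replace the other three by integers $p/2>b_1\ge b_2\ge b_3\ge1$, and we know that the parity of
\[
k(1+b_1+b_2+b_3)+\sum_{i=1}^3\lfloor kb_i/p\rfloor
\]
is independent of $k\in\{1,\dots,p-1\}$. Taking $k=1,2$ shows that $1+b_1+b_2+b_3$ is even, and that the sum of the floors is always even.

In this range the function $\lfloor kb_i/p\rfloor$ jumps by one from $k$ to $k+1$ exactly when $k$ lies in
\[
P_i=\{\lfloor jp/b_i\rfloor:0<j<b_i\}.
\]
Thus each integer lies in an even number of the sets $P_1,P_2,P_3$. Since $p/b_i>2$, no $P_i$ contains two consecutive integers, and all elements of $P_i$ are at most $p-3$.

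Suppose $b_1>b_2$. The element $m=\lfloor p/b_1\rfloor$ of $P_1$ must lie in $P_2$ or $P_3$, which forces $\lfloor p/b_2\rfloor=m$. So the sequences $\lfloor jp/b_1\rfloor$ and $\lfloor jp/b_2\rfloor$ both increase in steps of $m$ or $m+1$. They differ at $j=b_2$. At the first $j$ where they differ, their values are consecutive integers $k$ and $k+1$. Here $k\in P_1$, so $k+1<p$, and therefore $j<b_2$ and $k+1\in P_2$. Then $k\notin P_2$ and $k+1\notin P_1$. So both $k$ and $k+1$ lie in $P_3$, a contradiction.

Hence $b_1=b_2$. Then $P_3$ is empty, so $b_3=1=z_0$.
\end{proof}

\begin{proposition}\label{lensopp}
Suppose $p\,\|\,D$ and $p\,\|\,D'$. If $K(D,q)$ and $K(D',q')$ are $p$-opposite, then $q'\equiv-q$ or $qq'\equiv-1\pmod p$.
\end{proposition}

\begin{proof}
We compute in the ring of rational numbers with odd denominator. Modulo $2$, the number $qr^2/D+\lfloor qr/D\rfloor$ is congruent to $qr-D\lfloor qr/D\rfloor$. For $r=kD/p$ the latter equals $\langle qk\rangle D/p$. So \eqref{lens} gives
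\[
\sigma(L(D,q),\chi^{kD/p})\equiv-1+2\big(\langle k\rangle+\langle qk\rangle\big)\pmod4,\qquad 0<k<p.
\]
If the knots are $p$-opposite, there is therefore a nonzero residue $c$ such that $\langle k\rangle+\langle qk\rangle+\langle ck\rangle+\langle cq'k\rangle$ is odd for all $0<k<p$. Apply Lemma \ref{beatty} to $1,q,c,cq'$. If $1$ is paired with $q$ or with $c$, then $q'\equiv-q$. If $1$ is paired with $cq'$, then $qq'\equiv-1$.
\end{proof}

The 2-bridge knots of Table \ref{knots} have the following double covers, up to orientation \cite{JN}.
\[
\begin{array}{|c|c||c|c|}\hline
8_{13}&L(29,11)&10_{26}&L(61,17)\\ \hline
9_{14}&L(37,14)\cong L(37,8)&10_{28}&L(53,19)\\ \hline
9_{19}&L(41,16)&10_{34}&L(37,13)\cong L(37,20)\\ \hline
10_{13}&L(53,22)&&\\ \hline
\end{array}
\]
For a knot $K$ in Table \ref{knots} and its prime $p$, put
\[
V(K)=\{p\,\sigma(Y_K,\chi):\chi\in G_p(K)\}.
\]
Then $V(-K)=-V(K)$. Theorem \ref{main} is unaffected by replacing any of the knots by its mirror image, so we orient each cover as is convenient. Formula \eqref{lens} with $(D,q,r)=(37,8,2)$, $(37,20,3)$, $(61,17,10)$ and $(61,17,12)$ gives
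\begin{equation}\label{lensvalues}
47\in V(9_{14}),\qquad 47\in V(10_{34}),\qquad -45,\ 45\in V(10_{26}).
\end{equation}

\subsection{A surgery formula}
Let $L$ be a framed link whose components bound disks meeting only in clasps. Let $\Gamma$ be the graph with a vertex for each disk and an edge for each clasp. Assume that $\Gamma$ is connected, that each clasp contributes $-1$ to the linking number, and that the linking matrix $\Lambda$ is positive definite. Let $Y$ be the result of surgery on $L$.

Let $a=(a_v)$ be an integer vector with $0<a_v<p$ such that $k=\Lambda a/p$ is integral. It defines a character $\chi_a$ of $Y$, which sends the $v$-th meridian to $e^{2\pi ia_v/p}$. Cimasoni and Florens \cite[Theorem 6.7]{CF} proved that
\[
\sigma(Y,\chi_a)=\sigma_L-\sum_{v<w}\Lambda_{vw}-\sign\Lambda+\frac2{p^2}\sum_{v,w}(p-a_v)a_w\Lambda_{vw}.
\]
Here $\sigma_L$ is the multivariable signature of $L$ at these roots of unity. It is the signature of a Hermitian form on the first homology of the union of the disks, which has dimension $b_1(\Gamma)$. The nullity $\eta_L$ of that form is the dimension of the twisted first homology of the link exterior \cite{CF,CNT}. The surgery solid tori and their boundaries are acyclic over $\cc_{\chi_a}$, so $\nu(Y,\chi_a)=1+\eta_L$. Setting
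\[
S(a)=2\sum_vk_v(p-a_v)-p,
\]
we obtain
\begin{equation}\label{surgery}
p\,\sigma(Y,\chi_a)=S(a)+p\,\big(b_1(\Gamma)+\sigma_L\big),\qquad|\sigma_L|+\eta_L\le b_1(\Gamma).
\end{equation}

Suppose now that $Y=Y_K$ with $p\,\|\det K$. We use three consequences of \eqref{surgery}.
\begin{enumerate}
\item[(i)] The integer $p\,\sigma(Y,\chi_a)$ is at least $S(a)$ and is congruent to it modulo $p$.
\item[(ii)] If $\Gamma$ is a tree, then $p\,\sigma(Y,\chi_a)=S(a)$ and $\nu_p(K)=1$.
\item[(iii)] We have $p\,\sigma(Y,\chi_a^m)\equiv m^2S(a)\pmod p$. In particular, if $p\nmid S(a)$, then distinct elements of $V(K)$ are incongruent modulo $p$.
\end{enumerate}
The congruence in (iii) holds because $S(a)\equiv-2a^T\Lambda a/p\pmod p$. The second assertion follows because inverse characters have the same signature.

\subsection{Montesinos knots}
The knots $9_{44}$, $10_{58}$, $10_{60}$ and $10_{135}$ are the Montesinos knots with fractions
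\[
(\tfrac25,\tfrac23,-\tfrac12),\qquad(\tfrac25,\tfrac25,\tfrac12),\qquad(\tfrac35,\tfrac35,\tfrac12),\qquad(\tfrac57,\tfrac23,-\tfrac12).
\]
Their double covers bound positive definite plumbings along star-shaped trees with three legs. Table \ref{mont} lists the weights and some characters. The central vertex comes first, legs are separated by semicolons, and each leg is read outward. By (ii), each listed number $S(a)$ belongs to $V(K)$.

\begin{table}[ht]
\caption{}\label{mont}
\small
\begin{tabular}{|c|c|c|c|c|r|}\hline
Knot&$p$&Weights&$a$&$k$&$S(a)$\\ \hline\hline
$9_{44}$&17&$(2;2,3;3;2)$&$(9;2,12;3;13)$&$(0;-1,2;0;1)$&$-19$\\
&&&$(2;8,14;12;1)$&$(-1;0,2;2;0)$&$-15$\\ \hline
$10_{58}$&13&$(3;2,3;2,3;2)$&$(10;6,2;6,2;5)$&$(1;0,0;0,0;0)$&$-7$\\
&&&$(11;4,10;4,10;12)$&$(1;-1,2;-1,2;1)$&$-19$\\ \hline
$10_{60}$&17&$(3;3,2;3,2;2)$&$(10;4,2;4,2;5)$&$(1;0,0;0,0;0)$&$-3$\\
&&&$(6;16,8;16,8;3)$&$(-1;2,0;2,0;0)$&$-31$\\ \hline
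$10_{135}$&37&$(2;4,2;3;2)$&$(6;7,22;2;3)$&$(0;0,1;0;0)$&$-7$\\
&&&$(1;32,16;25;19)$&$(-2;3,0;2;1)$&$-67$\\
&&&$(5;12,6;14;21)$&$(-1;1,0;1;1)$&$27$\\
&&&$(30;35,36;10;15)$&$(0;2,1;0;0)$&$-27$\\ \hline
\end{tabular}
\end{table}

\subsection{The remaining knots}
The knots $9_{33}$, $10_{102}$ and $10_{119}$ are alternating, with Conway symbols $.21.2$, $3{:}2{:}20$ and $8^*2{:}.20$ \cite{Rol}. Each has a checkerboard graph on five vertices $0,\dots,4$. The edges are as follows, with exponents denoting multiplicities.
\begin{align*}
9_{33}&:\quad(01)^2,\ (02),\ (04)^2,\ (12),\ (13),\ (23),\ (34);\\
10_{102}&:\quad(01)^3,\ (02)^2,\ (04),\ (12),\ (13),\ (23),\ (34);\\
10_{119}&:\quad(01)^2,\ (02),\ (03),\ (04),\ (12),\ (14),\ (23)^2,\ (34).
\end{align*}
Deleting any one vertex gives a graph $\Gamma$ as above, and a surgery description of the same oriented manifold $Y_K$ \cite[Section 3]{OS}. The framing of a vertex is its valence in the whole graph, so that $\Lambda$ is a Goeritz matrix. In Table \ref{alt} the deleted vertex is marked by $*$.

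\begin{table}[ht]
\caption{}\label{alt}
\begin{tabular}{|c|c|c|c|r|}\hline
Knot&$p$&$a$&$k$&$S(a)$\\ \hline\hline
$9_{33}$&61&$(*,25,16,23,28)$&$(*,1,0,0,1)$&$77$\\
&&$(31,*,38,22,28)$&$(1,*,1,0,0)$&$45$\\
&&$(*,30,7,52,58)$&$(*,1,-1,1,2)$&$-77$\\ \hline
$10_{102}$&73&$(*,25,30,22,11)$&$(*,1,1,0,0)$&$109$\\
&&$(*,18,7,10,5)$&$(*,1,0,0,0)$&$37$\\ \hline
$10_{119}$&101&$(*,45,53,33,26)$&$(*,1,1,0,0)$&$107$\\
&&$(*,55,76,74,43)$&$(*,1,1,1,0)$&$95$\\ \hline
\end{tabular}
\end{table}

The third row shows that
\begin{equation}\label{nu933}
\nu_{61}(9_{33})=1.
\end{equation}
Indeed, $-77\equiv45\pmod{61}$, so by (iii) the second and third rows give the same element of $V(9_{33})$. By (i) this element is at least $45$. In the third row $b_1(\Gamma)=1$, so \eqref{surgery} gives $-77+61(1+\sigma_L)\ge45$. This forces $\sigma_L=1$ and $\eta_L=0$.

\section{Applying the obstruction}\label{apply}

\begin{proof}[Proof of Theorem \ref{twobridge}]
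For (a), Proposition \ref{lensopp} shows that $K(D,q)$ is not $p$-opposite to itself. So Obstruction \ref{obstruction} applies with $C=16$.

For (b), let $D$ be square-free. If the hypothesis of (a) fails, then $q^2\equiv-1\pmod D$. The knot is then amphicheiral and invertible, so $2K$ is slice. The knot itself is not slice, since $D$ is not a square.

For (c), fix a prime $p$ that occurs as a determinant. Among the summands of $\#_i\,n_iK_i$ with determinant $p$, no two are mirror images. By Proposition \ref{lensopp}, no two are $p$-opposite. Apply Obstruction \ref{obstruction} with $K_0$ the sum of the other summands, and add the resulting inequalities over the finitely many primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that no knot $K$ of Table \ref{knots} is $p$-opposite to itself. For the seven 2-bridge knots this follows from Proposition \ref{lensopp}, since $q^2\not\equiv-1\pmod p$ in each case.

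For each of the other seven, the first two rows in Table \ref{mont} or \ref{alt} give elements $s,s'\in V(K)$ whose sum is a nonzero multiple of $p$. The sum is $-2p$ in Table \ref{mont}, by (ii), and at least $2p$ in Table \ref{alt}, by (i). So $-s\notin V(K)$ by (iii). Hence $V(K)\ne-V(K)$, and $K$ is not $p$-opposite to itself. Obstruction \ref{obstruction} now gives \eqref{bounds}.

For the second statement we apply the obstruction once for each of the nine primes in Table \ref{knots}, and add the inequalities. The primes $13$, $29$, $41$, $73$ and $101$ each divide only one of the determinants, so they need no further check. For the other four primes, all the knots involved have $\nu_p=1$, by Section \ref{calc} and in particular \eqref{nu933}. It remains to show that if $K$ and $K'$ are different knots sharing such a prime, then $K$ is not $p$-opposite to $K'$ or to $-K'$.

When both are 2-bridge knots, this follows from Proposition \ref{lensopp}. That settles $p=53$, and the pair $9_{14},10_{34}$ for $p=37$. In the remaining cases we show that $V(K)\ne\pm V(K')$.

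\smallskip
\emph{The prime $17$.} Since $-15\equiv6^2$, all elements of $V(9_{44})$ are squares modulo $17$, by (iii). But $-3\in V(10_{60})$, and neither $3$ nor $-3$ is a square modulo $17$.

\smallskip
\emph{The prime $37$.} The set $V(10_{135})$ contains $27$ and $-27$. Since $47\equiv-27$, it contains neither $47$ nor $-47$, by (iii). By \eqref{lensvalues} it differs from $\pm V(9_{14})$ and from $\pm V(10_{34})$.

\smallskip
\emph{The prime $61$.} By \eqref{lensvalues}, both $V(10_{26})$ and $-V(10_{26})$ contain $-45$. By (i), the set $V(9_{33})$ contains a number which is at least $77$ and congruent to $77\equiv-45$. So it does not contain $-45$, by (iii).
\end{proof}

\end{document}
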